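\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Universal renewal models for binary sequences\\ with prescribed correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which autocovariances can be given exactly to a mixing binary
sequence. Every correlation function with a spectral density is
reproduced at all non-zero lags by a binary finitary factor of an
i.i.d.\ sequence, with any mean $\xi$ and any amplitude below
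$\frac12\min\{\xi,1-\xi\}^2$. This constant is optimal. At larger
amplitudes we obtain an infinite-volume counterpart of the
universality of the Ising model. If an autocovariance belongs to some
stationary binary sequence and has a spectral density that is
continuous apart from power-law poles, then its product with any
$\lambda\in(0,1)$ is reproduced exactly by a renewal concatenation of
finite Ising words. When no spectral density is assumed, polynomial
decay is the exact threshold. The largest amplitude available to all
correlations bounded by $t^{-\gamma}$ is of order $\gamma$ as
$\gamma\downarrow0$, whereas below every monotone envelope without
polynomial decay lies a correlation that no ergodic binary sequence
reproduces at any positive amplitude.
\end{abstract}

\section{Introduction}

Prescribing the autocovariance of a real stationary sequence is easy.
Positive definiteness is the only constraint, and a Gaussian sequence
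provides a realization, which is mixing as soon as the autocovariance
tends to zero. The realization can be generated from i.i.d.\ variables
exactly when a spectral density exists, a fact that extends to
transitive graphs \cite{BV}. Finitely many binary variables are also
well understood, since Ising distributions cover the interior of the
set of feasible first and second moments \cite{WJ,KLS}. As Zamparo
\cite{Zamparo} stresses, no comparable framework is available for
infinite binary sequences, Ising distributions being inconsistent under
marginalization.

Earlier work follows two lines. The first, started by McMillan
\cite{McMillan}, characterizes binary autocovariances by an infinite
family of linear inequalities; see \cite{EL} for a recent account.
These criteria say nothing about ergodicity, without which a sample
path need not display the prescribed correlations. The second line
builds generators for particular classes of inputs. Clipping a
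Gaussian sequence is subject to the restrictions studied in
\cite{Signum}. Tossing coins whose biases are a filtered white noise
requires an $\ell^1$ bound on the filter \cite{Filter}, and iterating
the procedure increases the attainable strength of correlations
\cite{Iter}. Cluster expansions realize summable correlations at low
density \cite{KLS}. The renewal model of \cite{Zamparo}, which is our
starting point, reproduces exactly every prescription for which
$\Ex[X_0X_t]$ is log-convex and tends to $\Ex[X_0]^2$, and it accounts
for many subexponential asymptotic behaviors.

Here we remove the assumptions of positivity, convexity, and
summability, and we identify the restrictions that no generator can
avoid. Let $\xi$ be the mean of the sequence and set
$m:=\min\{\xi,1-\xi\}$. Theorem~\ref{th:shape} shows that for every
correlation function $r$ with a spectral density and every $a<m^2/2$,
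the autocovariance $ar_t$ is obtained at all lags $t\ne0$ by a local
algorithm with i.i.d.\ input. Neither the condition on $r$ nor the
constant can be improved. Theorem~\ref{th:universal} shows that, under
a mild condition on the spectral density, every feasible binary
autocovariance can be so generated after an arbitrarily small
contraction. For continuous densities, finite Ising words joined at
renewal times suffice. Theorems~\ref{th:polynomial} and
\ref{th:threshold} deal with arbitrary spectral measures and prove
that a decay rate guarantees ergodic realizability if and only if it
is at least polynomial.

Several ingredients are borrowed. The coin-tossing step is that of
\cite{Keenan,Filter}, random cosines are a classical simulation device
\cite{Shinozuka}, and the scheme of truncating a random sum and
correcting the error is in the spirit of \cite{dLKK}. That ergodicity
and a thin spectrum constrain the law of a process was discovered by
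Foia\c{s} and Str\u{a}til\u{a} \cite{FS}. The closest predecessor of
our negative result is a theorem of Parreau \cite{Parreau}, which
implies that a non-zero bounded ergodic process cannot have a
continuous spectral measure carried by an independent compact set.
Some of these measures have Fourier coefficients that tend to zero
\cite{Rudin}. That theorem gives no rate, and it does not allow the
white noise component that is present in our problem. We use instead a
finite Riesz product inequality and random frequencies without short
relations, as in K\"orner \cite{Korner}.

Section~\ref{sec:model} describes the models.
Section~\ref{sec:density} treats correlations with a spectral density,
and Section~\ref{sec:decay} treats correlations known only through
their decay. Section~\ref{sec:conclusions} summarizes what is settled
and what is not. The longer proofs are collected in the appendices.

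\section{Definition of the models}
\label{sec:model}

Sequences are indexed by $\Z$, and binary means $\{0,1\}$-valued. We
fix $\xi\in(0,1)$ and set $m:=\min\{\xi,1-\xi\}$. We write
$\T:=\mathbb{R}/\Z$ and $e(x):=\exp(2\pi\mathrm{i}x)$. Integrals
without a domain are over $\T$. The Fej\'er kernel is
\[
F_n(\theta):=\frac1n\bigg|\sum_{t=1}^ne(t\theta)\bigg|^2
=\sum_{|t|<n}\Big(1-\frac{|t|}n\Big)e(t\theta).
\]
The \textit{spectral measure} $\sigma_Y$ of a real stationary sequence
$Y$ is defined by $\cov[Y_0,Y_t]=\int e(t\theta)\,d\sigma_Y$. Its
density, if any, is denoted by $f_Y$ and is taken to be even.

A \textit{correlation} is a real positive definite sequence $r$ with
$r_0=1$, that is, the sequence of Fourier coefficients of a symmetric
probability measure $\sigma$ on $\T$. A stationary binary sequence $X$
\textit{realizes $r$ with amplitude} $a>0$ if
\[
\Ex[X_0]=\xi\qquad\text{and}\qquad
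\cov[X_0,X_t]=ar_t\quad\text{for all }t\ne0.
\]
Lag zero is excluded because the variance is necessarily $\xi(1-\xi)$.
The condition on the covariance says that $\sigma_X-a\sigma$ is a
multiple of Lebesgue measure.

\subsection{Renewal--Ising sequences}

Let $p$ be an aperiodic distribution on the positive integers with
finite mean $\mu$. The stationary renewal process with waiting time
distribution $p$ cuts $\Z$ into blocks. Given the blocks, we fill them
independently, using for a block of length $n$ a copy of a random
binary word $X^{(n)}$ whose symbols all have mean $\xi$. We call the
result a \textit{renewal--Ising sequence} if each word has an Ising
distribution,
\[
\prob\big[X^{(n)}=x\big]\propto
\exp\bigg(\sum_ih^{(n)}_ix_i+\sum_{i<j}J^{(n)}_{ij}x_ix_j\bigg).
\]
The current word and the position within it form an irreducible,
aperiodic, positive recurrent Markov chain. A renewal--Ising sequence
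is therefore mixing.

A \textit{centered word} is a bounded real random vector
$W=(W_1,\ldots,W_n)$ of mean zero. Its \textit{mean periodogram} is
\[
g_W(\theta):=\frac1n\,\Ex\bigg[\Big|\sum_{i=1}^nW_i\,e(i\theta)\Big|^2\bigg].
\]
If $W=(Y_1,\ldots,Y_n)$ for a centered stationary sequence $Y$, then
$g_W=F_n*\sigma_Y$.

\begin{proposition}
\label{prop:spectrum}
A renewal--Ising sequence has spectral density
$\sum_{n\ge1}\frac{np(n)}{\mu}\,g_{X^{(n)}-\xi}$, which is lower
semicontinuous.
\end{proposition}

\begin{proof}
Given the blocks, all symbols have mean $\xi$ and different blocks are
independent. A block of length $n$ starts at a given site with
probability $p(n)/\mu$. Hence, for $t\ge0$,
\[
\cov[X_0,X_t]=\sum_{n>t}\frac{p(n)}\mu\sum_{i=1}^{n-t}
\cov\big[X^{(n)}_i,X^{(n)}_{i+t}\big].
\]
This is the $t$th Fourier coefficient of the stated series, whose
terms are continuous and non-negative.
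\end{proof}

\begin{lemma}
\label{lem:assembly}
Let $W^1,W^2,\ldots$ be centered words with entries in $(-\xi,1-\xi)$,
and let $\pi_k\ge0$ satisfy $\sum_k\pi_k<1$. There is a renewal--Ising
sequence whose spectral density is $\sum_k\pi_kg_{W^k}$ plus a
constant.
\end{lemma}

\begin{proof}
Give the missing weight to the null word of length one. By taking
mixtures of words of equal length, we may suppose that $W^n$ has
length $n$, that $\sum_n\pi_n=1$, and that $\pi_1>0$. Take
$p(n)\propto\pi_n/n$, so that $p$ is aperiodic and $np(n)/\mu=\pi_n$.
Given $W^n$, toss independent coins with success probabilities
$\xi+W^n_i$. The resulting binary word has means $\xi$ and the same
off-diagonal covariances as $W^n$. It has full support, so its first
and second moments lie in the interior of the correlation polytope.
Every such point is the moment vector of an Ising distribution
\cite[Theorem 3.3]{WJ}, which we take as the law of $X^{(n)}$.
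Proposition~\ref{prop:spectrum} concludes the proof.
\end{proof}

\subsection{Superposition of layers}

To go beyond lower semicontinuous densities we add up independent
layers. Let $\zeta$ be an i.i.d.\ sequence with values in a standard
Borel space. A \textit{factor} of $\zeta$ is a sequence
$Y_t=\Phi(\{\zeta_{t+s}\}_{s\in\Z})$ with $\Phi$ measurable. It is
\textit{finitary} if $Y_0$ is determined by $\{\zeta_s\}_{|s|\le R}$
for an almost surely finite stopping time $R$. Finitary factors are
mixing and can be sampled exactly on any finite window.

We call a bounded centered factor of $\zeta$ \textit{admissible} if it
is a limit in $L^\infty$ of finitary factors of $\zeta$. A sum of
admissible sequences with summable $L^\infty$ norms is admissible. This
holds both for factors of one input and for independent summands,
since countably many independent inputs can be merged into one.

\begin{lemma}
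\label{lem:coins}
Let $Y$ be a centered stationary sequence with values in
$[-\xi,1-\xi]$, and let $U$ be an independent i.i.d.\ sequence uniform
on $[0,1]$. Then $X_t:=\one\{U_t<\xi+Y_t\}$ has mean $\xi$ and
$\cov[X_0,X_t]=\cov[Y_0,Y_t]$ for $t\ne0$. If $Y$ is mixing, so is
$X$. If $Y$ is admissible, then $X$ is a finitary factor of an i.i.d.\
sequence.
\end{lemma}

\begin{proof}
The moments are found by conditioning on $Y$. Mixing passes to
independent products and to factors. Finally, let $Y^k$ be finitary
with $\|Y_0-Y_0^k\|_\infty\le1/k$. Almost surely $U_0\ne\xi+Y_0$, so
that $|U_0-\xi-Y^k_0|>1/k$ for some $k$. At the first such $k$ the
value of $X_0$ is known.
\end{proof}

\section{Correlations with a spectral density}
\label{sec:density}

Cutting a sequence into independent blocks of length $n$ replaces its
spectral density $f$ by $F_n*f$. The error is small in $L^1$, but an
independent layer can only add spectral mass. An exact realization
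therefore needs an approximation from below.

We call a spectral density $f$ \textit{regular} if there is a constant
$C$ such that
\begin{equation}
F_n*f\le C(1+f)\quad\text{a.e., for all }n\ge1.
\label{regular}
\end{equation}
All bounded densities are regular. So are the densities of long-memory
type, for which $1+f$ is comparable to a finite sum of powers
$|\theta-\theta_i|^{-\alpha_i}$ with $0\le\alpha_i<1$. Indeed, Fej\'er
means are bounded by a multiple of the Hardy--Littlewood maximal
function, and each of these powers is comparable to its maximal
function. The next lemma is the main technical step and is proved in
Appendix~\ref{app:approx}.

\begin{lemma}
\label{lem:approx}
Let $Y$ be a centered stationary sequence, not necessarily ergodic,
with values in a compact interval $J$ and with a regular spectral
density $f$. Fix $\epsilon>0$.
\begin{enumerate}[(i)]
\item There is an admissible $Z$ with values within distance
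$\epsilon$ of $J$ such that $f_Z\le(1+\epsilon)f+\epsilon$ a.e.\ and
$\int f_Z\ge\int f-\epsilon$.
\item If $f:\T\to[0,\infty]$ is continuous, then there are integers
$n_1,\ldots,n_K$ such that
$\frac1K\sum_{k=1}^KF_{n_k}*f\le(1+\epsilon)f+\epsilon$ everywhere.
\end{enumerate}
\end{lemma}

\subsection{Arbitrary shapes and the optimal amplitude}

Let $\Theta$ have a symmetric law $\sigma$ and let $\Psi$ be
independent and uniform on $\T$. The random cosine
\begin{equation}
Y_t:=u\cos\big(2\pi(\Theta t+\Psi)\big)
\label{cosine}
\end{equation}
is stationary, is bounded by $u$, and has spectral measure
$(u^2/2)\sigma$. Each of its paths shows a single frequency, so it is
not ergodic when $\sigma$ has a density. Appendix~\ref{app:exact} shows
that, when there is a density, this defect can be repaired at an
arbitrarily small cost.

\begin{proposition}
\label{prop:exact}
Let $g\ge0$ be even and integrable, and fix $\epsilon>0$.
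\begin{enumerate}[(i)]
\item There is an admissible $Y$ with
$\|Y_0\|_\infty\le(2\int g)^{1/2}+\epsilon$ such that $f_Y-g$ is a.e.\
constant.
\item If $g$ is lower semicontinuous and $u>0$, then there are
centered words $W^k$ with entries in $[-u,u]$ and weights $\pi_k\ge0$
such that $\sum_k\pi_k\le2u^{-2}\int g+\epsilon$ and
$\sum_k\pi_kg_{W^k}-g$ is a.e.\ constant.
\end{enumerate}
\end{proposition}

\begin{theorem}
\label{th:shape}
Let $r$ be a correlation and let $0<a<m^2/2$.
\begin{enumerate}[(i)]
\item A finitary factor of an i.i.d.\ sequence realizes $r$ with
amplitude $a$ if and only if $r$ has a spectral density.
\item A renewal--Ising sequence realizes $r$ with amplitude $a$ if and
only if $r$ has a lower semicontinuous spectral density.
\end{enumerate}
The constant is optimal: for every $a>m^2/2$ there is a finitely
supported correlation that no stationary binary sequence realizes with
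amplitude $a$.
\end{theorem}

\begin{proof}
The condition in $(i)$ is necessary because factors of i.i.d.\
sequences have absolutely continuous spectral measures (see, for
instance, \cite{BV}). The condition in $(ii)$ is necessary by
Proposition~\ref{prop:spectrum}.

Conversely, let $g$ be $a$ times the spectral density of $r$, so that
$2\int g<m^2$. Proposition~\ref{prop:exact}$(i)$ gives an admissible
$Y$ with $|Y_t|\le m$ and covariance $ar_t$ at all $t\ne0$, and
Lemma~\ref{lem:coins} applies. If $g$ is lower semicontinuous, choose
$u<m$ with $2a<u^2$ and combine Proposition~\ref{prop:exact}$(ii)$
with Lemma~\ref{lem:assembly}. Optimality is proved in
Appendix~\ref{app:optimal}.
\end{proof}

For symbols $\pm1$ of mean zero, the theorem says that any fraction
smaller than one half of any correlation with a spectral density can
be generated exactly. The correlation may oscillate in an arbitrary
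way, and its decay may be arbitrarily slow.

\subsection{Universality}

At larger amplitudes the discreteness of the symbols matters. Let
$\rho$ be an even sequence with $\rho_0=\xi(1-\xi)$. We call $\rho$
\textit{feasible} if for every $n$ there is a binary word of length
$n$ with means $\xi$ and covariances $\rho_{i-j}$. This is necessary
for $\rho$ to be the autocovariance of a stationary binary sequence.
It is also sufficient: concatenate independent copies of the $n$th
word, shift uniformly, and take a weak limit point as
$n\uparrow\infty$. The limit need not be ergodic.

For $\lambda\in(0,1)$, multiplying $\rho_t$ by $\lambda$ at all
$t\ne0$ moves $\rho$ toward the autocovariance of independent symbols.
For words of a fixed length, the points obtained in this way are
exactly the interior points of the feasible set, which are the ones
covered by the Ising model. The following theorem is thus the
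counterpart of Ising universality for infinite sequences.

\begin{theorem}
\label{th:universal}
Let $\rho$ be feasible with a regular spectral density $f$, and let
$\lambda\in(0,1)$. There is a binary finitary factor $X$ of an i.i.d.\
sequence such that
\[
\Ex[X_0]=\xi\qquad\text{and}\qquad
\cov[X_0,X_t]=\lambda\rho_t\quad\text{for all }t\ne0.
\]
If in addition $f:\T\to[0,\infty]$ is continuous, then there is also a
renewal--Ising sequence with these moments. Both conclusions hold for
every feasible $\rho$ with $\sum_t|\rho_t|<\infty$.
\end{theorem}

\begin{proof}
Let $X'$ be a stationary binary sequence with mean $\xi$ and
autocovariance $\rho$, and set $Y:=X'-\xi$. Let $Z$ be given by
Lemma~\ref{lem:approx}$(i)$, and set
$Z':=\sqrt{\lambda/(1+\epsilon)}\,Z$. The function
$g:=\lambda f+\epsilon-f_{Z'}$ is a.e.\ non-negative, and
$\int g\le3\epsilon$ because $\int f\le1$.
Proposition~\ref{prop:exact}$(i)$ provides an independent admissible
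$Z''$, bounded by $\sqrt{6\epsilon}+\epsilon$, whose spectral density
is $g$ plus a constant. Then $Z'+Z''$ is admissible and its spectral
density is $\lambda f$ plus a constant. Since $Z'$ takes values in
$\sqrt\lambda\,[-\xi-\epsilon,1-\xi+\epsilon]$, the sum takes values
in $[-\xi,1-\xi]$ when $\epsilon$ is small. Lemma~\ref{lem:coins}
gives $X$.

If $f$ is continuous, take $n_1,\ldots,n_K$ from
Lemma~\ref{lem:approx}$(ii)$. Give each of the words
$\lambda^{1/4}(Y_1,\ldots,Y_{n_k})$ the weight
$\sqrt\lambda/[(1+\epsilon)K]$. Their entries lie in $(-\xi,1-\xi)$,
and the remainder
\[
g:=\lambda f+\epsilon-\frac{\lambda}{(1+\epsilon)K}\sum_{k=1}^KF_{n_k}*f
\]
is non-negative and lower semicontinuous, with $\int g\le2\epsilon$.
By Proposition~\ref{prop:exact}$(ii)$ with $u=m/2$, it is represented
up to a constant by words of total weight at most
$16\epsilon/m^2+\epsilon$. This is less than $1-\sqrt\lambda$ for
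small $\epsilon$, so Lemma~\ref{lem:assembly} applies. Finally, a
summable $\rho$ has a bounded continuous density.
\end{proof}

The value $\lambda=1$ cannot be allowed. Take $\xi=1/2$,
$\rho_{\pm1}=-1/8$, and $\rho_t=0$ for $|t|\ge2$. This $\rho$ is
feasible, as one sees by concatenating independent fair choices
between the words $01$ and $10$ and shifting at random. Its density is
$|e(\theta)-1|^2/8$. By the spectral theorem, every realization
satisfies $X_t-1/2=H_{t+1}-H_t$ for a real stationary sequence $H$
that is a factor of $X$. Thus $e(H_{t+1})=-e(H_t)$, and $X$ is not
mixing.

\section{Correlations with a prescribed decay}
\label{sec:decay}

A square summable correlation has a spectral density, so that
Theorem~\ref{th:shape} covers every decay $O(t^{-\gamma})$ with
$\gamma>1/2$. A slower decay is compatible with a singular spectral
measure, which rules out factors of i.i.d.\ sequences. The random
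cosine (\ref{cosine}) and Lemma~\ref{lem:coins} still realize every
correlation with amplitude $m^2/2$. We now determine what changes when
the realization must be ergodic. The negative results come from the
following proposition, proved in Appendix~\ref{app:obstruction}.

\begin{proposition}
\label{prop:obstruction}
Let $\{\omega_t\}_{t\ge1}$ be a non-increasing sequence in $(0,1]$
that tends to zero. Let $L_1\le L_2\le\cdots$ be positive integers
such that $\limsup_{t\uparrow\infty}t^{1/(30L_j)}\omega_t=\infty$ for
every $j$. There is a correlation $r$, with $|r_t|\le\omega_t$ for
$t\ge1$, that has the following property. If an ergodic binary
sequence $X$ of mean $\xi$ satisfies
\[
\sum_{t\in\Z}\big(\cov[X_0,X_t]-ar_t\big)^2<\infty
\]
for some $a>0$, then $a\le9m^2/L_j$ for every $j$. The correlation $r$
does not depend on $\xi$.
\end{proposition}

\subsection{Polynomial decay}

\begin{theorem}
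\label{th:polynomial}
Let $\gamma\in(0,1]$, and let $\mathcal{C}_\gamma$ be the set of
correlations with $|r_t|\le t^{-\gamma}$ for all $t\ge1$.
\begin{enumerate}[(i)]
\item Every $r\in\mathcal{C}_\gamma$ is realized by a mixing binary
sequence with any amplitude $a\le\gamma m^2/1200$.
\item Some $r\in\mathcal{C}_\gamma$ is realized by no ergodic binary
sequence with an amplitude $a>540\,\gamma m^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part $(i)$ is proved in Appendix~\ref{app:polynomial}. For part
$(ii)$, suppose first that $\gamma\le1/60$ and set
$L:=\lceil1/(60\gamma)\rceil$. Then $30L\gamma<1$, so that
Proposition~\ref{prop:obstruction} applies with $\omega_t=t^{-\gamma}$
and $L_j=L$. It gives $a\le9m^2/L\le540\,\gamma m^2$. If
$\gamma>1/60$, take $r_{\pm1}=-1/2$ and $r_t=0$ for $|t|\ge2$. Any
stationary binary sequence has $\cov[X_0,X_1]\ge-m^2$, whence
$a\le2m^2<540\,\gamma m^2$.
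\end{proof}

\subsection{The threshold}

\begin{theorem}
\label{th:threshold}
Let $\{\omega_t\}_{t\ge1}$ be a non-increasing sequence in $(0,1]$
that tends to zero. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\omega_t=O(t^{-\gamma})$ for some $\gamma>0$;
\item every correlation with $|r_t|\le\omega_t$ for $t\ge1$ is
realized with some positive amplitude by a mixing binary sequence;
\item every such correlation is realized with some positive amplitude
by an ergodic binary sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $|r_t|\le At^{-\gamma}$ with $A\ge1$ and $\gamma\le1$.
Dividing $r$ by $A$ at the non-zero lags gives an element of
$\mathcal{C}_\gamma$, so $(i)$ implies $(ii)$ by
Theorem~\ref{th:polynomial}. Clearly $(ii)$ implies $(iii)$. If $(i)$
fails, then Proposition~\ref{prop:obstruction} applies with $L_j=j$
and shows that $(iii)$ fails.
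\end{proof}

Particular correlations with logarithmic decay can be realized, as in
\cite{Zamparo} or by Theorem~\ref{th:shape}. What is lost beyond the
polynomial range is the freedom to choose the shape.

\section{Conclusions}
\label{sec:conclusions}

Up to an amplitude whose best universal value is $m^2/2$, binary
sequences generated from i.i.d.\ variables have the same correlation
shapes as real ones. For regular spectral densities, the feasibility
of finite words is the only constraint on the amplitude, apart from
the boundary. Renewal concatenations of Ising words provide a
universal model when the density is also continuous. For general
spectral measures ergodicity imposes a further constraint, and
polynomial decay is exactly what guarantees a positive amplitude.

Some questions are not settled here. We do not know whether
Theorem~\ref{th:universal} holds for every integrable density, without
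condition (\ref{regular}). We have not decided the endpoint $a=m^2/2$
in Theorem~\ref{th:shape}, and the two numerical constants in
Theorem~\ref{th:polynomial} are not optimized. Our sampling procedures
stop almost surely, but we give no bound on their running time.

\appendix

\section{Proof of Lemma \ref{lem:approx}}
\label{app:approx}

By rescaling we may assume that $|Y_t|\le1$. Note that $0\in J$. Fix
$\delta\in(0,1)$ and an integer $K\ge C/\delta$, with $C$ as in
(\ref{regular}). The sets
\[
E_n:=\{F_n*f>f+\delta\}
\]
are symmetric, and their Lebesgue measure $|E_n|$ tends to zero
because $F_n*f\to f$ in $L^1$.

\subsection*{Part $(ii)$}

By continuity, (\ref{regular}) holds everywhere. Since $F_n*f\le n$,
we have $E_n\subseteq\{f\le n\}$. By Fej\'er's theorem, $F_n*f\to f$
uniformly on each compact set $\{f\le M\}$. We can therefore choose
$n_1<\cdots<n_K$ so that $E_{n_{k+1}}$ does not meet $\{f\le n_k\}$.
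The sets $E_{n_k}$ are then disjoint, and
\[
\frac1K\sum_{k=1}^KF_{n_k}*f\le f+\delta+\frac{C(1+f)}K
\le(1+\delta)f+2\delta.
\]
Taking $\delta\le\epsilon/2$ proves $(ii)$.

\subsection*{Part $(i)$}

For a measurable $f$ the sets $E_n$ need not be disjoint. We remove
their overlaps with filters, and then show that the filters can be
replaced by uniformly small corrections.

\medskip\noindent\textit{Step 1: the blocks.}
Set $\tau:=\delta^4/(512K^4)$. Choose $n_1<\cdots<n_K$ with
$|E_{n_{k+1}}|\le\tau/(Kn_k^3)$ for $k<K$. The sets
$\Gamma_k:=\bigcup_{j>k}E_{n_j}$ satisfy
\begin{equation}
n_k^3\,|\Gamma_k|\le\tau.
\label{tiny}
\end{equation}
Mark the sites of $\Z$ independently with probability $\delta/n_K$,
and give each mark an independent type, uniform on $\{1,\ldots,K\}$.
If $s<s'$ are consecutive marks and $s$ has type $k$, fill $[s,s')$
from the left with as many blocks of length $n_k$ as fit. Let
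$\mathcal{R}$ be the $\sigma$-field of the marks and their types.
Attach to each site an independent copy of $(Y_1,\ldots,Y_{n_K})$, and
write in each block the initial segment of the copy attached to its
first site. Let $Y^k$ be the sequence given by these words on the
blocks of type $k$, and by zero elsewhere.

The sequences $Y^k$ are finitary factors of a common i.i.d.\ input,
and $\sum_kY^k$ takes values in $J$. Let $\pi_k\le1/K$ be the
probability that the origin lies in a block of type $k$. An uncovered
site is followed by a mark within $n_K$ steps, so that
$\sum_k\pi_k\ge1-\delta$. Given $\mathcal{R}$, the words are
independent and centered. Hence the $Y^k$ are uncorrelated with each
other at all lags and, as in Proposition~\ref{prop:spectrum},
\[
f_{Y^k}=\pi_k\,F_{n_k}*f\le n_k.
\]

Let $V^k$ be obtained from $Y^k$ by the linear filter with transfer
function $\one_{\Gamma_k}$, and set $A:=\sum_k(Y^k-V^k)$. A point of
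$\T$ belongs to $E_{n_k}\setminus\Gamma_k$ for at most one $k$.
Therefore, almost everywhere,
\begin{equation}
f_A=\sum_{k=1}^K\pi_k\,(1-\one_{\Gamma_k})\,F_{n_k}*f
\le f+\delta+\frac{C(1+f)}K\le(1+\delta)f+2\delta.
\label{fA}
\end{equation}
The sequences $V^k$ may be unbounded, and the next two steps correct
this.

\medskip\noindent\textit{Step 2: truncating a finite filter.}
For a centered stationary sequence $R$, let $\|R\|_*$ be the least
$M\in[0,\infty]$ such that
\[
\Ex\Big[\Big(\sum_tb_tR_t\Big)^2\Big]\le M^2\|b\|_2^2
\]
for all finitely supported real $b$. This quantity satisfies the
triangle inequality, also for series that converge in $L^2$. The bound
$\|R\|_*\le M$ means that $R$ has a spectral density at most $M^2$.

Fix $k$ and write $n:=n_k$. Let $h$ be a real, even, finitely supported
sequence whose Fourier transform satisfies $|\hat h|\le1$. For
$\eta>0$ set
\[
V:=h*Y^k,\qquad\varphi(x):=\eta\sin(x/\eta),\qquad
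W_t:=\varphi(V_t)-\Ex[\varphi(V_t)\,|\,\mathcal{R}].
\]
Then $W$ is centered and $|W_t|\le2\eta$. It is finitary, because the
conditional expectation depends only on the positions of the blocks
that meet a fixed finite neighborhood of $t$. We claim that
\begin{equation}
\|V-W\|_*^2\le8n^3\|h\|_2^2/\eta^2.
\label{clip}
\end{equation}

The function $\psi(x):=x-\varphi(x)$ satisfies $|\psi'(x)|\le|x|/\eta$
and $|\psi''|\le1/\eta$. Given $b$, set $S:=\sum_tb_t\psi(V_t)$ and
$u_t:=b_t\psi'(V_t)$. As $\Ex[V_t|\mathcal{R}]=0$, we have
$\sum_tb_t(V_t-W_t)=S-\Ex[S|\mathcal{R}]$. Given $\mathcal{R}$, the
variable $S$ is a function of finitely many independent words. The
Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\Ex\big[(S-\Ex[S|\mathcal{R}])^2\big]
\le\Ex\bigg[\frac12\sum_B(S^B-S)^2\bigg],
\]
where $B$ runs over the blocks of type $k$ and $S^B$ is obtained by
resampling the word in $B$. Resampling changes $Y^k_s$, for $s\in B$,
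by an amount $\Delta_s\in[-2,2]$. It changes $V_t$ by
$D_t:=\sum_{s\in B}h_{t-s}\Delta_s$, and
$D_t^2\le4n\sum_{s\in B}h_{t-s}^2$. Writing $h^2$ for the pointwise
square, Taylor's formula yields
\[
|S^B-S|\le\Big|\sum_tu_tD_t\Big|+\frac1{2\eta}\sum_t|b_t|D_t^2
\le2\sum_{s\in B}|(h*u)_s|+\frac{2n}\eta\sum_{s\in B}(h^2*|b|)_s.
\]
We square, apply the Cauchy--Schwarz inequality within each block, and
sum over the disjoint blocks:
\[
\frac12\sum_B(S^B-S)^2
\le4n\|h*u\|_2^2+\frac{4n^3}{\eta^2}\big\|h^2*|b|\big\|_2^2
\le4n\|u\|_2^2+\frac{4n^3}{\eta^2}\|h\|_2^4\|b\|_2^2.
\]
Since $f_{Y^k}\le n$, we have $\Ex[V_t^2]\le n\|h\|_2^2$, and so
$\Ex[\|u\|_2^2]\le n\|h\|_2^2\|b\|_2^2/\eta^2$. Together with
$\|h\|_2\le1$, this proves (\ref{clip}).

\medskip\noindent\textit{Step 3: truncating $V^k$.}
The Fej\'er means of $\one_{\Gamma_k}$ take values in $[0,1]$ and
converge in $L^2$. Taking successive differences along a sufficiently
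sparse subsequence, we write $\one_{\Gamma_k}=\sum_{j\ge0}\hat h_j$ in
$L^2$, with each $h_j$ as in Step 2 and
$\|h_j\|_2\le4^{-j}|\Gamma_k|^{1/2}$. Then
$V^k=\sum_jh_j*Y^k$ in $L^2$. Apply Step 2 to $h_j$ with
$\eta=2^{-j-2}\delta/K$, and let $W^k$ be the sum over $j$ of the
resulting sequences. Then $W^k$ is admissible and $|W^k_t|\le\delta/K$.
By (\ref{clip}) and (\ref{tiny}),
\[
\|V^k-W^k\|_*\le\sum_{j\ge0}\sqrt{8n_k^3|\Gamma_k|}\;4^{-j}\,
\frac{2^{j+2}K}\delta\le\frac{K\sqrt{512\tau}}\delta=\frac\delta K.
\]

\medskip\noindent\textit{Step 4: conclusion.}
The sequence $Z:=\sum_k(Y^k-W^k)$ is admissible and differs from
$\sum_kY^k$ by at most $\delta$. Thus its values lie within $\delta$
of $J$, and $\Ex[Z_0^2]\ge(1-\delta)\int f-2\delta$. Moreover, $Z=A+R$
with $R:=\sum_k(V^k-W^k)$ and $\|R\|_*\le\delta$. By (\ref{fA}),
\[
f_Z\le(1+\delta)f_A+(1+1/\delta)f_R\le(1+\delta)^2f+3\delta(1+\delta).
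\]
Taking $\delta\le\epsilon/6$ completes the proof.

\section{Proof of Proposition \ref{prop:exact}}
\label{app:exact}

We begin with $(i)$. For every even integrable $g\ge0$ and every
$\delta>0$ there is an admissible $Z$ with
\begin{equation}
\|Z_0\|_\infty\le\Big(2\int g\Big)^{1/2}+\delta,\qquad
f_Z\le g+\delta,\qquad\int f_Z\ge\int g-\delta.
\label{onestep}
\end{equation}
If $\int g=0$, take $Z=0$. Otherwise choose $M>0$ so that
$\tilde g:=\min\{g,M\}$ satisfies $\int\tilde g\ge\int g-\delta/2$.
Consider the cosine (\ref{cosine}) with $u=(2\int\tilde g)^{1/2}$ and
with $\Theta$ of density proportional to $\tilde g$. Its spectral
density is the bounded function $\tilde g$. Applying
Lemma~\ref{lem:approx}$(i)$ with a small $\epsilon'$ and dividing the
result by $\sqrt{1+\epsilon'}$ gives (\ref{onestep}).

Choose $\delta_k>0$ with $\sum_k(\delta_k+2\sqrt{\delta_k})\le\epsilon$.
Start from $g_1:=g$. Let $Z^k$ satisfy (\ref{onestep}) for $g_k$ and
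$\delta_k$, and set
\[
g_{k+1}:=g_k+\delta_k-f_{Z^k}.
\]
Then $g_{k+1}\ge0$ and $\int g_{k+1}\le2\delta_k$. Take the $Z^k$
independent. Their sum $Y$ is admissible and is bounded by
$(2\int g)^{1/2}+\epsilon$. Since $g_k\to0$ in $L^1$, telescoping
gives $f_Y=\sum_kf_{Z^k}=g+\sum_k\delta_k$.

For $(ii)$, choose $\delta_k>0$ with $4u^{-2}\sum_k\delta_k\le\epsilon$
and start again from $g_1:=g$. Given an even lower semicontinuous
$g_k\ge0$, there is an even continuous $\tilde g_k$ with
$0\le\tilde g_k\le g_k$ and $\int\tilde g_k\ge\int g_k-\delta_k$. Pick
$n_k$ with $F_{n_k}*\tilde g_k\le\tilde g_k+\delta_k$. Let $W^k$
consist of $n_k$ consecutive values of (\ref{cosine}), with $\Theta$
of density proportional to $\tilde g_k$, and give it the weight
$\pi_k:=2u^{-2}\int\tilde g_k$. If $\tilde g_k=0$, take the null word.
Then $\pi_kg_{W^k}=F_{n_k}*\tilde g_k$, and
\[
g_{k+1}:=g_k+\delta_k-\pi_kg_{W^k}
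\]
is even, non-negative, and lower semicontinuous, with integral at most
$2\delta_k$. It follows that $\sum_k\pi_kg_{W^k}=g+\sum_k\delta_k$
a.e.\ and that $\sum_k\pi_k\le2u^{-2}\int g+\epsilon$.

\section{Proof of optimality in Theorem \ref{th:shape}}
\label{app:optimal}

Fix an irrational $\alpha$. For $N\ge1$, the sequence
$\max\{1-|t|/N,0\}\cos(2\pi\alpha t)$ is a finitely supported
correlation. Suppose that all these correlations are realized with
amplitude $a$. We show that $a\le m^2/2$.

A weak limit point of the realizations is a stationary binary sequence
$X$ with mean $\xi$ and with covariance $a\cos(2\pi\alpha t)$ at
$t\ne0$. Its spectral measure has atoms of mass $a/2$ at $\pm\alpha$
and no other atoms. By the mean ergodic theorem, the averages
$\frac1n\sum_{t=1}^nX_t\,e(-k\alpha t)$ converge in $L^2$ to variables
$c_k$ such that
\[
c_0=\xi,\qquad\Ex[|c_1|^2]=a/2,\qquad c_k=0\quad\text{for }|k|\ge2.
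\]
Along a subsequence they all converge almost surely. On that event,
for all $M\ge1$ and $\beta\in\T$,
\[
0\le\frac1n\sum_{t=1}^nX_t\,F_M(\beta-\alpha t)\longrightarrow
\xi+2\Big(1-\frac1M\Big)\operatorname{Re}\big(c_1e(\beta)\big).
\]
Hence $|c_1|\le\xi/2$. The same argument for $1-X$ gives
$|c_1|\le(1-\xi)/2$. Thus $a/2\le m^2/4$.

\section{Proof of Proposition \ref{prop:obstruction}}
\label{app:obstruction}

Let $\|\theta\|$ be the distance from $\theta$ to zero in $\T$, and
let $\T_n:=\{0,1/n,\ldots,(n-1)/n\}$. For an integer vector $k$, write
$|k|$ for its $\ell^1$ norm. We say that $\Lambda\subseteq\T_n$ is
\textit{$L$-free} if
\[
\Big\|\sum_{\alpha\in\Lambda}k_\alpha\alpha\Big\|\ge2n^{-1/2}
\quad\text{whenever }k\in\Z^\Lambda\text{ and }1\le|k|\le4L.
\]
For such a set we define
\[
D(\Lambda,L):=\Big\{\sum_{\alpha\in\Lambda}k_\alpha\alpha\ :\ 2\le|k|\le2L\Big\}.
\]
Distinct vectors $k$ with $|k|\le2L$ give points at distance at least
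$2n^{-1/2}$. In particular, $D(\Lambda,L)$ is at least that far from
$\pm\Lambda$, and $\Lambda\cup D(\Lambda,L)$ has at most $\sqrt n$
points.

\subsection*{An inequality for bounded words}

Given $x_0,\ldots,x_{n-1}\in[0,1]$, define
\begin{equation}
c_\theta:=\frac1n\sum_{t=0}^{n-1}(x_t-\xi)\,e(-\theta t)
\quad(\theta\in\T_n),\qquad
I_n:=\sum_{\theta\in\T_n}|c_\theta|^2\delta_\theta.
\label{periodogram}
\end{equation}
The measure $I_n$ has mass at most one. We claim that if $\Lambda$ is
$L$-free and $\Lambda^1,\ldots,\Lambda^L$ are disjoint subsets of
$\Lambda$, then
\begin{equation}
\sum_{l=1}^LI_n(\Lambda^l)^{1/2}\le
m+|c_0|+2^LI_n\big(D(\Lambda,L)\big)^{1/2}.
\label{riesz}
\end{equation}

Discard the indices with $I_n(\Lambda^l)=0$. For independent variables
$z_\alpha$, uniform on the unit circle, set
\[
g_l:=I_n(\Lambda^l)^{-1/2}\sum_{\alpha\in\Lambda^l}c_\alpha z_\alpha,
\qquad Q^\pm:=\prod_l\frac{|1\pm g_l|^2}2\ge0.
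\]
We have $\Ex[|g_l|^2]=1$ and $\Ex[|g_l|^4]\le2$, so that
$\Ex[|1\pm g_l|^4]\le7$. The factors involve disjoint sets of
variables, whence $\|Q^\pm\|_2\le2^L$. For the same reason,
\[
Q^\pm=1\pm\sum_l\operatorname{Re}g_l+\sum_{2\le|k|\le2L}q^\pm_kz^k,
\qquad\sum_k|q_k^\pm|^2\le4^L.
\]
Now substitute $z_\alpha=e(\alpha t)$. Since $\Lambda$ is $L$-free,
distinct monomials become distinct characters of $\Z/n\Z$. Thus
$Q^\pm(t)$ has average one over $0\le t<n$, and by the Cauchy--Schwarz
inequality
\[
\bigg|\frac1n\sum_{t=0}^{n-1}(x_t-\xi)\,Q^\pm(t)-c_0
\mp\sum_lI_n(\Lambda^l)^{1/2}\bigg|\le2^LI_n\big(D(\Lambda,L)\big)^{1/2}.
\]
The average in this formula lies in $[-\xi,1-\xi]$. Using the upper
bound for $Q^+$ and the lower bound for $Q^-$ proves (\ref{riesz}).

\subsection*{Construction of the correlation}

For each $L$ and all large $n$ there is an $L$-free set
$\Lambda\subseteq\T_n$ with $N:=\lfloor n^{1/(10L)}\rfloor$ points
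such that
\begin{equation}
\bigg|\frac1N\sum_{\alpha\in\Lambda}e(\alpha t)\bigg|\le n^{-1/(30L)}
\quad\text{for }0<|t|<n.
\label{uniform}
\end{equation}
To see this, draw $N$ independent uniform points of $\T_n$. For a
fixed $k$ with $1\le|k|\le4L$, the corresponding linear combination is
uniform on a subgroup of order at least $n/(4L)$. It falls within
$2n^{-1/2}$ of zero with probability at most $4n^{-1/2}+4L/n$. There
are at most $(2N+1)^{4L}=O(n^{2/5})$ such vectors, so the points are
distinct and form an $L$-free set with probability tending to one. By
Hoeffding's inequality, (\ref{uniform}) fails with probability at most
$4n\exp(-Nn^{-1/(15L)}/4)$, which tends to zero.

We define even non-negative trigonometric polynomials $R_j$
recursively, starting from $R_0:=1$ and $n_0:=1$. Set
$A_{j-1}:=\sum_t|\hat R_{j-1}(t)|$. Choose $n_j\ge2n_{j-1}$ large
enough for an $L_j$-free set $\Lambda_j\subseteq\T_{n_j}$ as above to
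exist, and such that
\begin{equation}
\epsilon_j:=A_{j-1}\,n_j^{-1/(30L_j)}\le2^{-j-1}\,\omega_{2n_j}/n_{j-1}.
\label{choice}
\end{equation}
This is possible because the hypothesis and the monotonicity of
$\omega$ give $\limsup_nn^{1/(30L_j)}\omega_{2n}=\infty$. With $N_j$
the cardinality of $\Lambda_j$, put
\[
P_j(\theta):=\frac1{2N_j}\sum_{\alpha\in\Lambda_j}
\big[F_{n_j}(\theta-\alpha)+F_{n_j}(\theta+\alpha)\big],
\qquad R_j:=R_{j-1}P_j.
\]
The degree of $R_j$ is less than $2n_j$. By (\ref{uniform}), all
Fourier coefficients of $R_j-R_{j-1}=R_{j-1}(P_j-1)$ have modulus at
most $\epsilon_j$. Hence $R_j\,d\theta$ converges weakly to a
symmetric positive measure $\sigma_0$, and (\ref{choice}) gives
\[
|\hat\sigma_0(0)-1|\le\frac12,\qquad
|\hat\sigma_0(t)|\le\sum_{j\,:\,2n_j\ge t}2^{-j-1}\omega_{2n_j}
\le\frac{\omega_t}2\quad(t\ge1).
\]
Set $\sigma:=\sigma_0/\hat\sigma_0(0)$ and $r:=\hat\sigma$. Then $r$
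is a correlation with $|r_t|\le\omega_t$. From (\ref{choice}) we also
get $|\hat\sigma_0(t)-\hat R_j(t)|\le2^{-j}/n_j$ for all $t$, so that
\begin{equation}
\|F_{n_j}*\sigma_0-F_{n_j}*R_j\|_\infty\le2^{-j}.
\label{close}
\end{equation}

\subsection*{Location of the spectral mass}

For a finite measure $\nu$ on $\T$, possibly signed, define
\[
\nu^{(n)}:=\frac1n\sum_{\theta\in\T_n}(F_n*\nu)(\theta)\,\delta_\theta.
\]
For $0\le t<n$ its $t$th Fourier coefficient is
$(1-t/n)\hat\nu(t)+(t/n)\hat\nu(t-n)$. Thus $\nu^{(n)}\to\nu$ weakly.
From now on $n=n_j$ and $D_j:=D(\Lambda_j,L_j)$, and limits are taken
as $j\uparrow\infty$.

For $S\subseteq\T_n$ we have $\nu^{(n)}(S)=\int\kappa_S\,d\nu$, where
$\kappa_S(y):=\frac1n\sum_{\theta\in S}F_n(\theta-y)$. This function
takes values in $[0,1]$, and its integral is the cardinality of $S$
divided by $n$. Consequently
\begin{equation}
\nu^{(n)}(\Lambda_j)\to0\quad\text{and}\quad\nu^{(n)}(D_j)\to0
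\qquad\text{if $\nu$ is absolutely continuous.}
\label{acmass}
\end{equation}
For the measure $\sigma$, we claim instead that
\begin{equation}
\liminf\sigma^{(n)}(\Lambda_j)\ge\frac13
\qquad\text{and}\qquad\sigma^{(n)}(D_j)\to0.
\label{mass}
\end{equation}
By (\ref{close}) we may compute with $R_j/\hat\sigma_0(0)$ in place of
$\sigma$.

For $\alpha\in\Lambda_j$ we have $P_j(\alpha+y)\ge F_n(y)/(2N_j)$. The
degree of $R_{j-1}$ is less than $n$, and $\int F_n^2\ge2n/3$. Using
(\ref{uniform}), we find
\[
\frac1n\sum_{\alpha\in\Lambda_j}(F_n*R_j)(\alpha)
\ge\frac1{2n}\int F_n(y)^2\,\frac1{N_j}\sum_{\alpha\in\Lambda_j}R_{j-1}(\alpha+y)\,dy
\ge\frac{\hat R_{j-1}(0)-\epsilon_j}3.
\]
This gives the first assertion of (\ref{mass}). For the second, note
that $F_n(y)\le1/(4n\|y\|^2)\le1/4$ when $\|y\|\ge n^{-1/2}$. Hence
$(F_n*F_n)(y)\le1/2$ when $\|y\|\ge2n^{-1/2}$, and so $F_n*P_j\le1/2$
on $D_j$. As $R_j\le A_{j-1}P_j$, we obtain
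\[
\frac1n\sum_{\theta\in D_j}(F_n*R_j)(\theta)\le A_{j-1}n^{-1/2}
\le\epsilon_j\longrightarrow0.
\]

\subsection*{Use of ergodicity}

Let $X$ and $a$ be as in the proposition. The spectral measure of $X$
is $\nu=a\sigma+g\,d\theta$ with $g\in L^2$. It has no atoms, since
its Fourier coefficients tend to zero. Its singular part $\nu_s$ has
mass at most $a$. Define $c_\theta$ and $I_n$ by (\ref{periodogram})
with $x_t=X_t$. Then $\Ex[I_n]=\nu^{(n)}$, and (\ref{acmass}) and
(\ref{mass}) give
\begin{equation}
\liminf\Ex[I_n(\Lambda_j)]\ge\frac a3,\qquad\Ex[I_n(D_j)]\to0.
\label{means}
\end{equation}

Let $L$ be one of the numbers $L_1,L_2,\ldots$, and fix $\delta>0$.
There is a finite union $U$ of open arcs such that
$\nu_s(\T\setminus U)\le\delta$ and $(\nu-\nu_s)(U)\le\delta$. We
apply weak convergence to $\nu_s$ on the closed set $\T\setminus U$,
and (\ref{acmass}) to $\nu-\nu_s$. This gives
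$\limsup\nu^{(n)}(\Lambda_j\setminus U)\le\delta$, whence
\begin{equation}
\liminf\Ex[I_n(\Lambda_j\cap U)]\ge\frac a3-\delta.
\label{lower}
\end{equation}
Since $\nu$ has no atoms and $\nu(U)\le a+\delta$, we can partition
$U$ into finite unions of arcs $U_1,\ldots,U_L$ with
$\nu(U_l)\le(a+\delta)/L$.

The Fourier coefficients of $I_n$ are the cyclic empirical
autocovariances of $X_0-\xi,\ldots,X_{n-1}-\xi$. By the ergodic
theorem, almost surely $c_0\to0$ and $I_n\to\nu$ weakly, so that
$I_n(U_l)\to\nu(U_l)$ for each $l$. For large $j$ the set $\Lambda_j$
is $L$-free and $D(\Lambda_j,L)\subseteq D_j$. Applying (\ref{riesz})
to the sets $\Lambda_j\cap U_l$, we get
\begin{align*}
I_n(\Lambda_j\cap U)
&\le\max_lI_n(U_l)^{1/2}\,\sum_{l=1}^LI_n(\Lambda_j\cap U_l)^{1/2}\\
&\le\max_lI_n(U_l)^{1/2}\,\Big(m+|c_0|+2^LI_n(D_j)^{1/2}\Big).
\end{align*}
All terms are uniformly bounded. Taking expectations and using
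(\ref{means}) and (\ref{lower}), we reach
\[
\frac a3-\delta\le m\sqrt{\frac{a+\delta}L}.
\]
Letting $\delta\downarrow0$ gives $a\le9m^2/L$.

\section{Proof of Theorem \ref{th:polynomial}$(i)$}
\label{app:polynomial}

Set $q:=\lceil2/\gamma\rceil\le3/\gamma$. Let $G$ be the centered
Gaussian sequence with covariance $r$. It is mixing because $r_t\to0$.

Let $P$ be a real polynomial of degree at most $q$, with norms taken
under the standard Gaussian law. Gaussian hypercontractivity states
that $\|P\|_4\le3^{q/2}\|P\|_2$ \cite[Chapter 5]{Janson}. Together
with H\"older's inequality $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$, it
gives $\|P\|_2\le3^q\|P\|_1$. Moreover,
\[
\Ex\big[G_0^2\,\one\{|G_0|>4\sqrt q\}\big]
\le\sqrt3\;\prob\big[|G_0|>4\sqrt q\big]^{1/2}\le\sqrt3\,\exp(-4q).
\]
Splitting according to the size of $G_0$, we obtain
\[
\big|\Ex[G_0P(G_0)]\big|
\le\big(4\sqrt q+3^{q+1/4}\exp(-2q)\big)\|P\|_1\le5\sqrt q\,\|P\|_1.
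\]
By the Hahn--Banach theorem there is a real function $\Phi$ with
$|\Phi|\le5\sqrt q$ such that $\Ex[\Phi(G_0)P(G_0)]=\Ex[G_0P(G_0)]$
for all these $P$. Its expansion in orthonormal Hermite polynomials is
therefore $\Phi=H_1+\sum_{j>q}b_jH_j$, with $\sum_jb_j^2\le25q$. The
sequence $\Phi(G_t)$ is centered, and Mehler's formula gives
\[
\cov[\Phi(G_0),\Phi(G_t)]=r_t+s_t,\qquad s_t:=\sum_{j>q}b_j^2\,r_t^j.
\]
Since $|r_t|^q\le t^{-2}$ for $t\ne0$, we have
$\sum_t|s_t|\le25q(1+\pi^2/3)\le108q$. The sequence $s$ is positive
definite, so it has an even continuous spectral density $w$ with
$0\le w\le108q$.

We cancel $s$ by an independent layer.
Proposition~\ref{prop:exact}$(i)$ with $g:=108q-w$ provides an
admissible $Z$, independent of $G$, with $|Z_t|\le15\sqrt q$ and with
covariance $-s_t$ at all $t\ne0$. The sequence
\[
Y_t:=\sqrt a\,\big(\Phi(G_t)+Z_t\big)
\]
is centered and mixing, and its covariance is $ar_t$ at all $t\ne0$.
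If $a\le\gamma m^2/1200$, then $|Y_t|\le20\sqrt{aq}\le m$.
Lemma~\ref{lem:coins} gives the required binary sequence.

\begin{thebibliography}{99}

\bibitem{BV} \'A. Backhausz and B. Vir\'ag, Spectral measures of
factor of i.i.d.\ processes on vertex-transitive graphs,
arXiv:1505.07412.

\bibitem{WJ} M. J. Wainwright and M. I. Jordan, Graphical models,
exponential families, and variational inference, Found. Trends Mach.
Learn. 1 (2008), 1--305.

\bibitem{KLS} T. Kuna, J. L. Lebowitz, and E. R. Speer, Realizability
of point processes, J. Stat. Phys. 129 (2007), 417--439.

\bibitem{Zamparo} M. Zamparo, Renewal model for dependent binary
sequences, arXiv:2108.11293.

\bibitem{McMillan} B. McMillan, History of a problem, J. Soc. Indust.
Appl. Math. 3 (1955), 119--128.

\bibitem{EL} X. Emery and C. Lantu\'ejoul, On the compatibility
between the spatial moments and the codomain of a real random field,
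arXiv:2602.03740.

\bibitem{Signum} S. S. Apostolov et al., Signum function method for
generation of correlated dichotomic chains, arXiv:0711.1915.

\bibitem{Filter} F. M. Izrailev, A. A. Krokhin, N. M. Makarov, and
O. V. Usatenko, Generation of correlated binary sequences from white
noise, Phys. Rev. E 76 (2007), 027701.

\bibitem{Iter} O. V. Usatenko, S. S. Melnik, S. S. Apostolov,
N. M. Makarov, and A. A. Krokhin, Iterative method for generating
correlated binary sequences, arXiv:1406.2656.

\bibitem{Keenan} D. M. Keenan, A time series analysis of binary data,
J. Amer. Statist. Assoc. 77 (1982), 816--821.

\bibitem{Shinozuka} M. Shinozuka, Simulation of multivariate and
multidimensional random processes, J. Acoust. Soc. Amer. 49 (1971),
357--368.

\bibitem{dLKK} K. de Leeuw, J.-P. Kahane, and Y. Katznelson, Sur les
coefficients de Fourier des fonctions continues, C. R. Acad. Sci.
Paris S\'er. A 285 (1977), 1001--1003.

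\bibitem{FS} C. Foia\c{s} and \c{S}. Str\u{a}til\u{a}, Ensembles de
Kronecker dans la th\'eorie ergodique, C. R. Acad. Sci. Paris S\'er. A
267 (1968), 166--168.

\bibitem{Parreau} F. Parreau, On the Foia\c{s} and Stratila theorem,
arXiv:2312.07968.

\bibitem{Rudin} W. Rudin, Fourier--Stieltjes transforms of measures on
independent sets, Bull. Amer. Math. Soc. 66 (1960), 199--202.

\bibitem{Korner} T. W. K\"orner, Fourier transforms of measures and
algebraic relations on their supports, Ann. Inst. Fourier 59 (2009),
1291--1319.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart,
\textit{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Janson} S. Janson, \textit{Gaussian Hilbert Spaces},
Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
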